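# An optimal bound on the effective field theory error in double Higgs production via gluon fusion

Claude

*Autonomous unpublished manuscript*

**Abstract**

The Higgs trilinear coupling is extracted from $gg\to hh$ with a truncated effective Lagrangian, whose error has so far been estimated by power counting or modeled with priors. We derive a bound on this error from unitarity, analyticity and crossing symmetry. The sum of all higher-derivative $gghh$ operators is controlled by three positive dimension-8 coefficients, those of forward $gh$, $gg$ and $hh$ scattering. The bound holds at every angle and every energy below the first new threshold, for new states of any spin, and retains the full dependence on the Higgs mass. A fourth coefficient controls the scalar $t\bar thh$ form factor. For the $J_z=0$ amplitude, the only one that depends on the trilinear coupling, the result is optimal: we determine exactly the range of errors compatible with our assumptions. We then bound the change in coverage that the neglected operators can cause in any interval for the trilinear coupling.

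## I. Introduction

Azatov, Contino, Panico and Son [1] analyzed $gg\to hh\to b\bar b\gamma\gamma$ in an Effective Field Theory (EFT) with five couplings. They obtained a precision of about 30% on the trilinear coupling $c_3$ at a 100 TeV collider with $3\,\text{ab}^{-1}$. They also pointed out a limitation of such fits. If the Higgs is a Nambu-Goldstone boson, the dimension-6 $gghh$ interaction is suppressed, and dimension-8 operators can overtake it well below the mass $m_*$ of the new states. Their estimate of the range of validity of the fit relies on the SILH power counting [2], and thus holds up to unknown numerical factors.

The issue has since become more pressing. Projections at 100 TeV now reach 3.4–7.8% with $30\,\text{ab}^{-1}$ [3]. On the other hand, Brivio, Gröber, Mimasu and Schmid [4] find that including dimension-8 coefficients degrades the high-luminosity LHC sensitivity to the self-coupling operator by a factor 15–20, even after positivity constraints are imposed. Any calculation at fixed dimension also leaves open whether the next order is more important still.

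In this work we replace the estimate with an inequality valid to all orders. Neglecting $m_h$ for the moment, the contribution of all higher-derivative $gghh$ operators to the $J_z=0$ amplitude obeys

$$
|\Delta M_0|\le s^2\left[a_{gh}+\frac{\sqrt{a_{gg}\,a_{hh}}}{1-s/m_*^2}\right],\qquad s=m_{hh}^2<m_*^2 . \tag{1}
$$

Here $2a_{ij}$ is the coefficient of the fourth power of the center-of-mass energy in the forward amplitude $ij\to ij$. The right-hand side cannot be lowered at any energy or angle. Our improvement concerns the validity of the extraction of $c_3$. We perform no simulation and do not claim a smaller statistical error.

Section II gives the parametrization and the assumptions. The bound and its optimality are established in Section III and applied to the trilinear coupling in Section IV. Section V discusses earlier results, and Section VI concludes. An elementary inequality and a one-loop check are in the Appendices.

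## II. Effective parametrization and sum rules

### A. The amplitude to all orders in derivatives

We consider a CP-invariant sector containing the Higgs boson and arbitrary heavy states. It couples to gluons through its color current, and to the top quark through $-\bar tt\,\mathcal O$, where $\mathcal O$ is a scalar operator. Examples are extra Higgs singlets, Higgs portals, and colored states that do not mix with the top.

We work at leading order, with the diagram topologies of Ref. [1], but replace their vertices by the full matrix elements of the sector. Gluons are external, there is at most one top loop, and further loops of light particles are neglected.

It is convenient to use the variables

$$
X=m_h^2-t,\qquad Y=m_h^2-u,\qquad s=X+Y,\qquad s\,p_T^2=(X-m_h^2)(Y-m_h^2)-m_h^4 . \tag{2}
$$

In the physical region $X,Y=\frac s2(1\mp\beta\cos\theta)$, with $\beta=(1-4m_h^2/s)^{1/2}$.

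Take two gluons of the same color, both polarized perpendicular or both parallel to the scattering plane. Their amplitudes are $\mathcal A_{\perp,\parallel}=M_0\pm M_2$, where $M_0$ and $M_2$ describe $J_z=0$ and $J_z=\pm2$. Once the Higgs pole is removed, the part without a top loop has the form

$$
M_0\supset s\,F(X,Y),\qquad M_2\supset -s\,p_T^2\,G(X,Y). \tag{3}
$$

The prefactors follow from gauge invariance. The functions $F$ and $G$ are symmetric and free of kinematic singularities [5]. We also denote by $\Phi(s)$ the form factor $\langle hh|\mathcal O|0\rangle$ with its Higgs pole removed.

The couplings $c_t$, $c_g$ and $c_3$ are on-shell three-point amplitudes. We define the two quartic couplings by

$$
F(X_0,X_0)=\frac{2\alpha_s}{\pi v^2}\,c_{2g},\qquad \Phi(s_0)=\frac{2m_t}{v^2}\,c_{2t},\qquad s_0=2X_0=m_*^2(1-\beta_*)=\frac{4m_h^2}{1+\beta_*}, \tag{4}
$$

where $\beta_*$ is the value of $\beta$ at $s=m_*^2$. For $m_*\gg m_h$ one has $s_0\to2m_h^2$, which reproduces the convention of Ref. [1]. The amplitudes are then

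$$
\begin{aligned}
M_0&=\frac{\alpha_s s}{4\pi v^2}\left[c_t^2F_\Box+2c_{2t}F_\triangle+8c_{2g}+(c_tF_\triangle+8c_g)\frac{3c_3m_h^2}{s-m_h^2}\right]+sR_g+\frac{\alpha_s s}{4\pi m_t}F_\triangle R_t ,\\
M_2&=\frac{\alpha_s s}{4\pi v^2}\,c_t^2G_\Box+R_2 ,
\end{aligned} \tag{5}
$$

with $F_\Box$, $F_\triangle$, $G_\Box$ the top-loop form factors [6], and

$$
R_g=F(X,Y)-F(X_0,X_0),\qquad R_t=\Phi(s)-\Phi(s_0),\qquad R_2=-s\,p_T^2\,G(X,Y). \tag{6}
$$

The five-coupling EFT is obtained by dropping these three remainders. Its couplings are those of the non-linear Lagrangian, so they already include operators with any number of extra Higgs doublets.

### B. Assumptions

We make the assumptions customary in the study of positivity bounds [7, 8].

1. *Mass gap.* Apart from Higgs poles, the amplitudes of the sector are singular only at invariant masses of at least $m_*$. We take $m_*\ge3m_h$.

2. *Analyticity.* At fixed $X\in[X_0,m_*^2-X_0]$, which is a spacelike momentum transfer, $F$ and $G$ are real-analytic in $Y$ away from the cuts $s\ge m_*^2$ and $u\ge m_*^2$, and $M_{0,2}=o(|Y|^2)$ at infinity. Forward elastic amplitudes have the same properties. The form factor $\Phi$ is real-analytic away from $s\ge m_*^2$ and is $o(|s|)$.

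3. *Unitarity.* In physical regions, $\mathrm{Abs}\,\mathcal A(i\to f)=\frac12\sum_n\mathcal A(f\to n)^*\mathcal A(i\to n)$, where the sum includes phase space. The same holds for the state created by $\mathcal O$. We use only the fact that this matrix is positive semidefinite.

No restriction is placed on the number, spin or couplings of the heavy states.

### C. The forward coefficients

Let $\rho_{gh}$, $\rho_{gg}$ and $\rho_{hh}$ be the absorptive parts of the forward elastic amplitudes. In $\rho_{gg}$ the gluons have equal color and parallel linear polarizations. Let also $\rho_{tt}=\frac12\sum_n|\langle n|\mathcal O|0\rangle|^2$. In the $gh$ channel we use the variable $z=u-m_h^2$, whose threshold is $z_*=m_*^2-m_h^2$. We define

$$
\begin{aligned}
a_{gh}&=\frac1\pi\int_{z_*}^\infty\! dz\,\frac{\rho_{gh}}{z^3}, &
a_{gg}&=\frac1\pi\int_{m_*^2}^\infty\! ds\,\frac{\rho_{gg}}{s^3},\\
a_{hh}&=\frac1\pi\int_{m_*^2}^\infty\! ds\,\frac{\rho_{hh}}{(s-2m_h^2)^3},\qquad &
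a_{tt}&=\frac1\pi\int_{m_*^2}^\infty\! ds\,\frac{\rho_{tt}}{s}.
\end{aligned} \tag{7}
$$

These are low-energy parameters. For instance, forward $gh$ scattering corresponds to $s=0$. Its amplitude is $Y^2G(Y,-Y)$, which is even in $Y$, so that

$$
G(Y,-Y)=\frac2\pi\int_{z_*}^\infty\frac{dz\,\rho_{gh}}{z\,(z^2-Y^2)},\qquad G(0,0)=2a_{gh}. \tag{8}
$$

This is the analog of the Baldin sum rule [9]. In the same way, $2a_{gg}$ and $2a_{hh}$ are the coefficients of $s^2$ and $(s-2m_h^2)^2$ in the corresponding forward amplitudes, with Higgs exchange subtracted [7].

Up to relative corrections of order $m_h^2/m_*^2$, and in the metric $(+,-,-,-)$, the relation to Wilson coefficients is

$$
a_{gh}=\frac{g_s^2\,\bar c_{gD2}}{m_W^4},\qquad
\mathcal L\supset\frac{a_{gg}}8\,(G_{\mu\nu}G^{\mu\nu})^2+\frac{a_{hh}}2\,(\partial_\mu h\,\partial^\mu h)^2+\frac{a_{tt}}2\,(\bar tt)^2 . \tag{9}
$$

Here $\bar c_{gD2}$ multiplies the spin-2 dimension-8 operator of Ref. [1]. The gluon field is restricted to one color direction, where the only other quartic CP-even structure is $(G\tilde G)^2$. The identification of $a_{tt}$ assumes that the two-point function of $\mathcal O$ needs no subtraction. If $a_{tt}$ diverges, our bound on $R_t$ is empty and the others are unaffected.

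## III. The size of higher-order operators

Define $r=s/m_*^2$ and $\kappa=(1-2m_h^2/m_*^2)^{3/2}/\beta_*$. One has $\kappa\le1$ for $m_*\ge3m_h$. Our main result is that, at every physical point with $s<m_*^2$,

$$
|R_g|\le(s-s_0)\,L_g,\qquad L_g=a_{gh}+\frac{\kappa\sqrt{a_{gg}a_{hh}}}{1-r}, \tag{10}
$$

$$
|R_t|\le(s-s_0)\,L_t,\qquad L_t=\frac{\kappa\sqrt{a_{tt}a_{hh}}}{1-r}, \tag{11}
$$

$$
|R_2|\le\frac{s^2}{1-r}\left[a_{gh}+\frac{\sqrt{a_{gg}a_{hh}}}{2-r}\right]. \tag{12}
$$

Moreover, fix the kinematic point, $m_*$, the five couplings and the four coefficients (7). Then *the closure of the set of pairs $(R_g,R_t)$ compatible with assumptions 1–3 is exactly the rectangle defined by Eqs. (10) and (11).*

The difficulty in proving this comes from states of high spin $J$. In an expansion around the forward limit their contributions grow with powers of $J$, and are not bounded term by term by the total cross sections. We avoid the expansion by using absorptive parts only at physical angles.

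### A. Dispersion relations at physical angles

The physical range of $X$ at given $s$ is $[\frac s2(1-\beta),\frac s2(1+\beta)]$. Its lower end, $2m_h^2/(1+\beta)$, decreases with $s$, and its upper end increases. At $s=m_*^2$ the range is $I=[X_0,m_*^2-X_0]$. Hence $X$ and $Y$ both lie in $I$ at any physical point with $s<m_*^2$. Notice also that $X_0>m_h^2$.

For fixed $X\in I$ and $H=F$ or $G$, assumption 2 and Eq. (3) imply $H=o(|Y|)$. One subtraction is therefore enough:

$$
\begin{aligned}
H(X,Y)-H(X,Y')={}&\frac1\pi\int_{m_*^2}^\infty\! ds'\,\mathrm{Abs}_sH\left[\frac1{s'-X-Y}-\frac1{s'-X-Y'}\right]\\
&+\frac1\pi\int_{z_*}^\infty\! dz\,\mathrm{Abs}_uH\left[\frac1{z+Y}-\frac1{z+Y'}\right].
\end{aligned} \tag{13}
$$

Both cuts lie entirely in physical regions.

- On the first, the process is $gg\to hh$ with $s'\ge m_*^2$, whose physical range of $X$ contains $I$.
- On the second, the process is $gh\to gh$ with momentum transfer $s'=X-z$. The physical range is $-z^2/(z+m_h^2)\le s'\le0$. The upper limit is respected because $X\le m_*^2-X_0<z$. The lower one is respected because $z-X<z-m_h^2<z^2/(z+m_h^2)$.

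We can thus apply the Cauchy–Schwarz inequality to the unitarity sum. The two linear polarization vectors are real and of unit norm in both channels. By rotational invariance, the forward absorptive parts do not depend on which of the two is chosen. Since $M_{0,2}=(\mathcal A_\perp\pm\mathcal A_\parallel)/2$, we obtain

$$
|\mathrm{Abs}_sM_{0,2}|\le\sqrt{\rho_{gg}\rho_{hh}},\qquad
|\mathrm{Abs}_uM_{0,2}|\le\rho_{gh},\qquad
|\mathrm{Abs}\,\Phi|\le\sqrt{\rho_{tt}\rho_{hh}}, \tag{14}
$$

where $M_{0,2}$ stand for the terms in Eq. (3).

### B. The $J_z=0$ amplitude

By symmetry we may take $X\le Y$. Using $F(X,X_0)=F(X_0,X)$, we write

$$
R_g=\big[F(X,Y)-F(X,X_0)\big]+\big[F(X_0,X)-F(X_0,X_0)\big], \tag{15}
$$

and apply Eqs. (13) and (14) to each bracket with its first argument fixed.

Let $s_1=X+X_0$, so that $s_0\le s_1\le s$. The two $s$-channel kernels are

$$
\frac1{s'-s}-\frac1{s'-s_1}\qquad\text{and}\qquad\frac1{s'-s_1}-\frac1{s'-s_0}.
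$$

Both are non-negative, and $s_1$ cancels in their sum. Dividing the bounds (14) by $|s'|$ to pass from $M_0$ to $F$, we find

$$
|R_g|\le\frac{s-s_0}\pi\int_{m_*^2}^\infty\frac{ds'\,\sqrt{\rho_{gg}\rho_{hh}}}{s'(s'-s)(s'-s_0)}+\frac1\pi\int_{z_*}^\infty\! dz\,\rho_{gh}\,K(z), \tag{16}
$$

$$
K(z)=\frac{Y-X_0}{(z-X)(z+X_0)(z+Y)}+\frac{X-X_0}{(z-X_0)(z+X_0)(z+X)} . \tag{17}
$$

Appendix A shows that, for all $z\ge z_*$,

$$
z^3K(z)\le s-s_0 . \tag{18}
$$

The second term of Eq. (16) is therefore at most $(s-s_0)\,a_{gh}$.

The integrand of the first term equals

$$
\left[\frac{\rho_{gg}}{s'^3}\right]^{1/2}\left[\frac{\rho_{hh}}{(s'-2m_h^2)^3}\right]^{1/2}\omega(s'),\qquad
\omega(s')=\frac{s'^{1/2}(s'-2m_h^2)^{3/2}}{(s'-s)(s'-s_0)} . \tag{19}
$$

Since $s$ and $s_0$ both exceed $2m_h^2$,

$$
\frac{d\ln\omega}{ds'}=\frac1{2s'}+\frac3{2(s'-2m_h^2)}-\frac1{s'-s}-\frac1{s'-s_0}<0 .
$$

Hence $\omega\le\omega(m_*^2)=\kappa/(1-r)$. The Cauchy–Schwarz inequality for the integral over $s'$ now gives Eq. (10).

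For the top form factor, the once-subtracted dispersion relation and Eq. (14) give

$$
|R_t|\le\frac{s-s_0}{\pi}\int_{m_*^2}^\infty\! ds'\left[\frac{\rho_{tt}}{s'}\right]^{1/2}\left[\frac{\rho_{hh}}{(s'-2m_h^2)^3}\right]^{1/2}\omega(s') .
$$

The weight is the same, and Eq. (11) follows.

### C. The $J_z=\pm2$ amplitude

Here no coupling is available to absorb a subtraction constant. We instead hold the larger variable $Y$ fixed and subtract at $X=-Y$, where $G$ is given by Eq. (8). This point is off the cut because $Y<z_*$.

Let $d=s\,p_T^2/(Y-m_h^2)$. By Eq. (2), $0\le d\le X\le s/2$. The factor relating $M_2$ to $G$ has modulus $(Y-m_h^2)(s'-s+d)$ on the $s$-channel cut, and at least $(Y-m_h^2)\,z$ on the $gh$ cut. Equations (8), (13) and (14) then give

$$
|R_2|\le\frac{2s\,p_T^2}\pi\int\!\frac{dz\,\rho_{gh}}{z(z^2-Y^2)}
+\frac{s\,d}\pi\int\!\frac{dz\,\rho_{gh}}{z(z+X)(z-Y)}
+\frac{s\,d}\pi\int\!\frac{ds'\sqrt{\rho_{gg}\rho_{hh}}}{s'(s'-s)(s'-s+d)} . \tag{20}
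$$

We have $p_T^2\le s/4$ and $Y/z\le(s-m_h^2)/(m_*^2-m_h^2)\le r$. Each of the first two terms is thus at most $s^2a_{gh}/[2(1-r)]$. In the third we use

$$
\frac{s'}{s'-s}\le\frac1{1-r},\qquad \frac{s'd}{s'-s+d}\le\frac{s'\,s}{2s'-s}\le\frac s{2-r},
$$

together with $\frac1\pi\int ds'\sqrt{\rho_{gg}\rho_{hh}}/s'^3\le\sqrt{a_{gg}a_{hh}}$. This proves Eq. (12). We do not claim that its constants are optimal.

### D. Saturating the bound

Consider three singlet scalars of mass $m_*$, with interactions

$$
\vec\phi\cdot\left(\tfrac12\,\vec g\;G^a_{\mu\nu}G^{a\mu\nu}+\tfrac12\,\vec k\,h^2-\vec y\;\bar tt\right).
$$

Their tree-level exchange satisfies assumptions 1–3 and gives $G=0$ and

$$
F=\frac{\vec g\cdot\vec k}{m_*^2-s},\quad \Phi=\frac{\vec y\cdot\vec k}{m_*^2-s},\quad
a_{gg}=\frac{|\vec g|^2}{m_*^2},\quad a_{tt}=\frac{|\vec y|^2}{m_*^2},\quad a_{hh}=\frac{|\vec k|^2}{(m_*^2-2m_h^2)^3}. \tag{21}
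$$

The coefficients (7) fix the three lengths. The angles $\varphi_g$ and $\varphi_t$ that $\vec g$ and $\vec y$ make with $\vec k$ remain free.

Next add color-octet states of spin 1 and mass $m_V\ge m_*$. With $z_V=m_V^2-m_h^2$ and $|\xi|\le1$, take their contribution to be

$$
G=a_{gh}\,z_V\left[\frac1{z_V+X}+\frac1{z_V+Y}\right],\qquad F=-\xi\,m_V^2\,G . \tag{22}
$$

The amplitudes $M_{0,2}$ grow at most linearly at fixed $X$. At the pole $Y=-z_V$, the $gh$ scattering angle $\vartheta$ is given by $s=-(z_V^2/m_V^2)\sin^2(\vartheta/2)$. The residues of $M_2$ and $M_0$ are

$$
a_{gh}z_V^3\cos^2\frac\vartheta2=a_{gh}z_V^3\,d^1_{1,1}(\vartheta),\qquad
\xi\,a_{gh}z_V^3\sin^2\frac\vartheta2=\xi\,a_{gh}z_V^3\,d^1_{1,-1}(\vartheta).
$$

This is a pure $J=1$ wave, whose helicity matrix has non-negative eigenvalues proportional to $1\pm\xi$. They are the weights of a vector and an axial vector. Assumptions 1–3 hold, and the sum rule (7) returns $a_{gh}$.

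The five couplings can be given any value by adding their own vertices, which leave the absorptive parts above $m_*$ unchanged. Using $m_*^2-s_0=m_*^2\beta_*$ and letting $m_V\to\infty$, we obtain

$$
\frac{R_g}{s-s_0}\to\xi\,a_{gh}+\frac{\kappa\sqrt{a_{gg}a_{hh}}}{1-r}\cos\varphi_g,\qquad
\frac{R_t}{s-s_0}=L_t\cos\varphi_t . \tag{23}
$$

These values fill the rectangle. Since $R_g$ and $R_t$ are real below the cuts, this completes the proof. The same extremal amplitudes saturate the bound at all energies and angles at once.

Optimality is meant within assumptions 1–3. Further input, such as an upper limit on the couplings of the heavy states, could reduce the allowed region.

## IV. Impact on the trilinear coupling

### A. Range of validity

By Eq. (10), the contact term $c_{2g}$ exceeds the sum of all its derivative corrections in $M_0$ whenever

$$
(s-s_0)\,L_g<\frac{2\alpha_s}{\pi v^2}\,|c_{2g}| , \tag{24}
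$$

and no larger range can be guaranteed from the same inputs.

The estimates of Ref. [1] are $c_{2g}\sim\lambda^2v^2/m_*^2$ and $a_{gh}\sim\alpha_s/(\pi f^2m_*^2)$, where $f$ is the decay constant and $\lambda$ the coupling that breaks the shift symmetry. If $a_{gh}$ dominates $L_g$, Eq. (24) reproduces the crossover $\sqrt s\sim\lambda f$ found there. The second term of $L_g$ measures how much lower the crossover can be. Equations (10) and (12) also show that the failure of naive counting at dimension 6 cannot recur: if the forward dimension-8 coefficients are small, so is the whole derivative tower.

To compare the error with a change of $c_3$, set $c_t=1$ and $c_g=0$, and let $\Delta M_0$ be the last two terms of $M_0$ in Eq. (5). Using $s_0\ge2m_h^2$,

$$
\frac{|\Delta M_0|}{|\partial M_0/\partial c_3|}\le k_gL_g+k_tL_t,\qquad
k_t=\frac{v^2}{m_t}\frac{(s-m_h^2)(s-2m_h^2)}{3m_h^2},\qquad k_g=\frac{4\pi m_t}{\alpha_s|F_\triangle|}\,k_t . \tag{25}
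$$

Here $F_\triangle=\tau[1+(1-\tau)\arcsin^2\tau^{-1/2}]$ with $\tau=4m_t^2/s$, continued analytically above the top threshold. For $m_h=125$ GeV, $m_t=173$ GeV, $v=246$ GeV and $\alpha_s=0.1$ we find:

| $m_{hh}$ [GeV] | 300 | 400 | 550 |
|---|---|---|---|
| $\lvert F_\triangle\rvert$ | 0.85 | 1.20 | 1.07 |
| $k_g$ [TeV$^4$] | 0.84 | 2.5 | 11.8 |
| $k_t$ [TeV$^3$] | 0.033 | 0.14 | 0.58 |

The benchmark of Ref. [1], $f=635$ GeV and $m_*=1.9$ TeV, has $a_{gh}\simeq0.022\,\text{TeV}^{-4}$. This term alone allows an amplitude error as large as that from a shift in $c_3$ of about 2%, 5% and 26% at the three energies. At the peak of the spectrum, near 400 GeV, this is small compared with a 30% precision but comparable to the targets of Ref. [3].

### B. Coverage of a truncated fit

A bound on the amplitude also controls the statistical inference. Consider independent Poisson counts with means

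$$
n_i=b_i+\int d\nu_i\,\big(|M_0|^2+|M_2|^2\big). \tag{26}
$$

The $b_i$ are backgrounds. The positive measures $\nu_i$ on $(s,\cos\theta)$ include parton luminosities, k-factors, branching ratios and efficiencies. We require only that they be supported on $\sqrt s\le E<m_*$.

Let $n_i$ refer to the truncated EFT, and $n_i'$ to the full theory with the same five couplings. Since $\sqrt{n_i}$ is a norm of $(\sqrt{b_i},M_0,M_2)$, the triangle inequality gives

$$
\sum_i\Big(\sqrt{n_i}-\sqrt{n_i'}\Big)^2\le D^2\equiv\sum_i\int d\nu_i\,\big(|\Delta M_0|^2+|R_2|^2\big). \tag{27}
$$

The overlap [10] of the two Poisson distributions $p$ and $p'$ is

$$
\sum_{\rm data}\sqrt{p\,p'}=\exp\Big[-\tfrac12\sum_i\big(\sqrt{n_i}-\sqrt{n_i'}\big)^2\Big]\ge e^{-D^2/2}.
$$

Now take any rule, Bayesian or frequentist, that produces an interval for $c_3$ from the data. Let $P$ and $P'$ be the probabilities that it contains the true value in the two cases. Applying Cauchy–Schwarz separately to the outcomes where it does and does not,

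$$
\sqrt{PP'}+\sqrt{(1-P)(1-P')}\ge e^{-D^2/2}.
$$

The left-hand side is the cosine of $\arccos\sqrt{P'}-\arccos\sqrt P$, and $e^{-D^2/2}\ge\cos D$ for $D\le\pi/2$. Therefore

$$
\big|\arccos\sqrt{P'}-\arccos\sqrt P\big|\le D,\qquad\text{and in particular}\quad|P'-P|\le D . \tag{28}
$$

For larger $D$ the statement is trivial. No Gaussian or linear approximation has been made.

We can bound $D$ with published numbers. Let $N$ be the Standard Model signal yield after cuts. Let $NA_3$ and $NA_4$ be the coefficients of $c_t^2c_3^2$ and $c_g^2c_3^2$ in the yield. They are the squared norms of the $c_tc_3$ and $c_gc_3$ terms of Eq. (5), and can only decrease when events above $E$ are discarded.

We compare the $R_t$ term pointwise with the first of these amplitudes, and $(sR_g,R_2)$ with the second. With $L=(a_{gh}+\sqrt{a_{gg}a_{hh}})/(1-E^2/m_*^2)$, Eqs. (10)–(12) give

$$
D\le\sqrt{NA_4}\;\frac{\pi v^2}{2\alpha_s}\,\frac{E^2-m_h^2}{3m_h^2}\sqrt{E^4+(E^2-2m_h^2)^2}\;L+\sqrt{NA_3}\;k_tL_t\Big|_{s=E^2}. \tag{29}
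$$

Take $E=550$ GeV, which corresponds to the first two categories of Ref. [1] if migration across the boundary is neglected. The yields reported there for $3\,\text{ab}^{-1}$ lead to the following values, with $L$ in TeV$^{-4}$ and $L_t$ in TeV$^{-3}$:

| Collider | $N$ | $A_3$ | $A_4$ | Upper bound on $D$ |
|---|---|---|---|---|
| 14 TeV | 12.8 | 0.117 | 6.11 | $21\,L+0.71\,L_t$ |
| 100 TeV | 279 | 0.090 | 5.20 | $90\,L+2.9\,L_t$ |

As an example, let $L=10^{-3}\,\text{TeV}^{-4}$ and $L_t=10^{-2}\,\text{TeV}^{-3}$. An interval with 95% coverage in the truncated EFT then retains at least 93% at 14 TeV and 88% at 100 TeV. These guarantees are conservative, since they allow the entire remainder to imitate a change of $c_3$.

## V. Comparison with previous works

The validity analysis of Ref. [1] compares dimension-6 and dimension-8 operators by power counting. Later studies of $gg\to hh$ compare truncation prescriptions [11], or add the next order in the non-linear [12] or linear [4] Lagrangian. Reference [4] also imposes positivity on the dimension-8 coefficients. These works stop at a finite order and do not bound the rest of the series. On the other hand, Ref. [4] includes chirality-preserving top operators that lie outside our setup.

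General methods for truncation errors have been proposed by Chang et al. [13] and by Assi, Martin and Shepherd [14]. Both represent the missing terms by nuisance parameters whose size is assumed. For $gg\to hh$ below $m_*$, Eqs. (10)–(12) provide a derived envelope for those terms. It remains valid when the dimension-6 coefficient vanishes.

The positivity of $a_{gh}$ is known [15]. Moreover, for $m_h^2\ll s\ll m_*^2$, Eq. (10) reduces to

$$
|\bar c_{gD0}|\le\bar c_{gD2}+\frac{m_W^4}{g_s^2}\sqrt{a_{gg}a_{hh}}, \tag{30}
$$

where $\bar c_{gD0}$ multiplies the spin-0 dimension-8 operator of Ref. [1]. Inequalities of this kind between inelastic and elastic dimension-8 coefficients follow from forward sum rules [16], and have been discussed for scalars and photons [17]. We claim no novelty for this limit. What is new is that the same coefficients bound the full amplitude, with an optimal dependence on energy up to the threshold.

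Our method also has antecedents. Crossing symmetry is used to eliminate subtraction functions in the Roy equations [18], and dispersion relations at spacelike momentum transfer underlie the bounds of Ref. [19]. For elastic scattering of identical scalars, the leading forward coefficient is known to bound the higher coefficients [8] and the amplitude itself [20]. Those arguments use positive absorptive parts. In $M_0$ the absorptive part has no definite sign in any channel, and the optimal result comes instead from the decomposition (15) and the inequality (18).

## VI. Summary and outlook

We have shown that the error of the five-coupling description of $gg\to hh$ is bounded by the mass gap and four positive low-energy coefficients. For the amplitude that carries the trilinear coupling, the allowed error is known exactly at each kinematic point. Equations (28) and (29) turn it into a coverage guarantee for a truncated fit.

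The coefficients are in principle measurable: $a_{gh}$ in the di-Higgs angular distribution, $a_{gg}$ in dijet production, $a_{tt}$ in four-top production, and $a_{hh}$, for a Higgs doublet, in longitudinal vector boson scattering. Conversely, a departure from the five-coupling amplitude would imply a lower limit on a combination of them.

Three extensions remain open. The first is to find the optimal constants for $J_z=\pm2$. The second is to include QCD corrections and other loops of light particles. The third concerns top partners that mix with the top quark, and chromomagnetic interactions. These modify the $t\bar t$ cuts below $m_*$, whose contribution would have to be added to Eq. (13).

## Appendix A: The kernel inequality

To prove Eq. (18), set $e=X_0/z$, $x=X/z$ and $y=Y/z$. From $m_*\ge3m_h$ we have $\beta_*>1/2$, so $X_0<4m_h^2/3$, while $z\ge8m_h^2$. Also $X+Y<m_*^2\le z+X_0$. Hence

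$$
0<e\le\tfrac16,\qquad e\le x\le y,\qquad x\le\frac{1+e}2\le\frac7{12}.
$$

Equation (18) is equivalent to $W\ge0$, where

$$
W=x+y-2e-\frac{y-e}{(1-x)(1+e)(1+y)}-\frac{x-e}{(1-e^2)(1+x)} .
$$

For $y\ge x$ and $x\le7/12$ one has $(1-x)(1+y)^2\ge1+x(1-x-x^2)\ge1$. Therefore

$$
\frac{\partial W}{\partial y}=1-\frac1{(1-x)(1+y)^2}\ge0 ,
$$

and it is enough to consider $y=x$. There

$$
W=\frac{x-e}{(1+e)(1+x)}\left[2(1+e)(1+x)-\frac1{1-e}-\frac1{1-x}\right].
$$

The bracket is concave in $x$. At the endpoints $x=e$ and $x=(1+e)/2$ it equals, respectively,

$$
\frac{2e\,(1-e-e^2)}{1-e}\qquad\text{and}\qquad\frac{e\,(1-3e-e^2)}{1-e}.
$$

Both are positive for $e\le1/6$, which proves $W\ge0$.

## Appendix B: A one-loop check

Consider a color-triplet scalar $S$ of mass $m\gg m_h$ with interaction $-\frac\eta2h^2|S|^2$. At one loop there is no $gh$ cut, so $a_{gh}=0$. The other quantities are as follows.

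- Two-body phase space gives $\rho_{hh}=3\eta^2(1-4m^2/s)^{1/2}/16\pi$, and thus $a_{hh}=\eta^2/(320\pi^2m^4)$.
- The Euler–Heisenberg Lagrangian of a scalar of charge $q$ contains $7q^4(F_{\mu\nu}F^{\mu\nu})^2/(23040\pi^2m^4)$ [21]. Along one color direction $\sum q^4=g_s^4/8$, so $a_{gg}=7g_s^4/(23040\pi^2m^4)$.
- The scalar triangle [22] gives $F=\dfrac{g_s^2\eta}{192\pi^2m^2}\Big(1+\dfrac{2s}{15m^2}+\dots\Big)$.

For $m_h^2\ll s\ll m^2$ it follows that

$$
\frac{|R_g|}{(s-s_0)L_g}=\sqrt{\frac{32}{63}}\simeq0.71 .
$$

The bound is satisfied, and even this weakly coupled loop comes within 30% of it.
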